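\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cI}{\mathcal{I}}

\title{Fair division under copaving matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central open question in constrained fair division asks whether goods that can be partitioned into $n$ independent sets of a matroid can always be so partitioned among $n$ additive agents that the result is envy-free up to one good (EF1). For arbitrarily many agents with arbitrary additive valuations, a positive answer was known for partition and transversal matroids. We prove that the answer is positive, for every number of agents, when the dual of the matroid is paving. This covers all sparse paving matroids, which are conjectured to make up almost all matroids. We also treat paving matroids whose hyperplanes have nullity at most $h$, provided that $n\geq 24h^3$; here the agents may even have different matroids. Both proofs give polynomial-time algorithms. The question for arbitrary matroids is not resolved here.
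\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $M=(S,\cI)$ be a matroid whose elements are indivisible {\it goods}, to be shared by $n$ {\it agents}. Agent $i$ has a {\it valuation} $v_i\colon S\to\mathbb{R}_{\geq 0}$, extended to sets by summation. An {\it allocation} is a partition $(A_1,\dots,A_n)$ of the whole of $S$ into possibly empty {\it bundles}, and it is {\it feasible} if every bundle is independent. It is {\it envy-free up to one good}, or {\it EF1}, if for all agents $i,j$ with $A_j\neq\emptyset$ there is a good $e\in A_j$ with $v_i(A_i)\geq v_i(A_j-e)$; see~\cite{LMMS04,Budish11}.

Without constraints, an EF1 allocation is obtained by letting the agents take turns in picking their favourite remaining good~\cite{CKMPSW19}. Under a matroid constraint this procedure can fail in two ways. An agent may be barred from a good that another agent then takes, and some goods may end up fitting nowhere. The problem of whether an EF1 allocation nevertheless exists goes back to Biswas and Barman~\cite{BB18}; see also the survey~\cite{Suk21}. Cookson and Shah~\cite{CS26} call the expected answer the EF1 matroid conjecture.

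\begin{conj}\label{conj:ef1}
If the ground set of a matroid can be partitioned into $n$ independent sets, then any $n$ agents with additive valuations have a feasible EF1 allocation.
\end{conj}

The case of identical valuations is by now understood. After results for laminar and base-orderable matroids~\cite{BB18,BB19} and for valuations with three distinct values~\cite{ALRV26}, it was settled for all matroids by B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT26}. The case of two agents follows from this by cut-and-choose, as observed by Dror, Feldman and Segal-Halevi~\cite{DFS23}.

Much less is known for three or more agents with different valuations. Biswas and Barman~\cite{BB18} proved the conjecture for partition matroids. Cookson and Shah~\cite{CS26} deduced it for transversal matroids from the partition reductions of B\'erczi, Schwarcz and Yamaguchi~\cite{BSY21}. In the same way they handled graphic matroids and gammoids that split into about $n/2$ independent sets. They also settled the case of three agents and a laminar matroid, and report that this was obtained independently by others. Further results concern three agents with binary valuations under base-orderable matroids~\cite{DFS23}, and a factor-$1/2$ relaxation of EF1~\cite{CES25}. As far as we know, every class of matroids for which the conjecture has been proved for some $n\geq 3$, with no extra hypothesis, consists of gammoids.

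We establish the conjecture for a class of a different nature. A matroid of rank $r$ is {\it paving} if all sets of fewer than $r$ elements are independent, {\it copaving} if its dual is paving, and {\it sparse paving} if it is both. Mayhew, Newman, Welsh and Whittle~\cite{MNWW11} conjectured that asymptotically almost all matroids are paving, or equivalently, sparse paving. Sparse paving matroids need not be base-orderable or representable, and they need not reduce to partition matroids (Example~\ref{ex:sts}).

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:ef1} holds for copaving matroids and any number of agents. In particular, it holds for sparse paving matroids.
\end{thm}

Sparse paving matroids are the paving matroids whose hyperplanes have nullity at most one. Our second result allows larger hyperplanes when there are enough agents. It also allows every agent to have her own matroid.

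\begin{thm}\label{thm:paving}
Let $h\geq 1$ and $n\geq 24h^3$ be integers. For $i\in[n]$, let $M_i$ be a loopless paving matroid on $S$ of rank $r_i\geq |S|/n$ whose hyperplanes have at most $r_i-1+h$ elements. Then any $n$ agents with additive valuations have an EF1 allocation in which $A_i$ is independent in $M_i$ for every $i\in[n]$.
\end{thm}

In both cases the allocation is found in polynomial time, given independence oracles. The algorithm behind Theorem~\ref{thm:paving} only needs each agent's ranking of the single goods. We stress that these are special cases of Conjecture~\ref{conj:ef1}: we do not prove it for all matroids, or even for all paving matroids.

\begin{rem}
The proof of Theorem~\ref{thm:main} uses less than the statement assumes. It suffices that every flat of rank less than $\lceil |S|/n\rceil$ has nullity at most one.
\end{rem}

Section~\ref{sec:prelim} collects notation and the known tools. Theorems~\ref{thm:main} and~\ref{thm:paving} are proved in Sections~\ref{sec:main} and~\ref{sec:paving}, respectively. Section~\ref{sec:open} discusses the reach of the method and the cases that it leaves open.

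\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.} We write $[n]=\{1,\dots,n\}$, and $X+e$ and $X-e$ stand for $X\cup\{e\}$ and $X\setminus\{e\}$. For an agent $k$ and $X\subseteq S$, put
\[
\mu_k(X)=\max_{e\in X}v_k(e)\qquad\text{and}\qquad v_k^-(X)=v_k(X)-\mu_k(X),
\]
where $\mu_k(\emptyset)=0$. Thus EF1 means that $v_k(A_k)\geq v_k^-(A_\ell)$ for all $k,\ell\in[n]$. For $e\notin X$ we have
\begin{equation}\label{eq:minus}
v_k^-(X+e)\leq v_k^-(X)+v_k(e)\qquad\text{and}\qquad v_k^-(X+e)\leq v_k(X).
\end{equation}
A {\it dummy} is a new good of value zero for every agent. Deleting dummies from an allocation changes neither $v_k$ nor $v_k^-$ of any bundle, so it preserves EF1.

\paragraph{Copaving matroids.} Our matroid terminology follows~\cite{Oxley11}. The {\it nullity} of a set is its size minus its rank. A matroid of rank $r$ is copaving exactly when each of its cocircuits has at least $|S|-r$ elements, that is, when each hyperplane has nullity at most one. Nullity is monotone, and every set of rank less than $r$ lies in a hyperplane. Hence, in a copaving matroid, an independent set of fewer than $r$ elements spans at most one element outside itself.

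\paragraph{Envy.} Given disjoint bundles $A_1,\dots,A_n$, not necessarily covering $S$, agent $k$ {\it envies} agent $\ell$ if $v_k(A_k)<v_k(A_\ell)$. Rotating the bundles along envy cycles gives the following~\cite{LMMS04}.

\begin{lem}[Lipton, Markakis, Mossel and Saberi]\label{lem:cycle}
In polynomial time, the bundles can be permuted among the agents so that no agent's value for her own bundle decreases and the envy relation has no directed cycle.
\end{lem}

After this step, the agents can be ordered so that $k$ precedes $\ell$ whenever $k$ envies $\ell$. We call such an order an {\it envy order}. The idea of letting the agents pick in an envy order is due to Biswas and Barman~\cite{BB18}. For two agents we rely on the result for identical valuations~\cite{BLRT26}.

\begin{lem}[B\'erczi, Liu, Reis and Tarnawski]\label{lem:identical}
If the ground set of a matroid can be partitioned into $n$ bases and $v$ is an additive valuation, then a partition into bases $B_1,\dots,B_n$ with $v(B_i)\geq v^-(B_j)$ for all $i,j\in[n]$ exists and can be found in polynomial time.
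\end{lem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a copaving matroid of rank $r$ whose ground set can be partitioned into $n$ independent sets. For $n=1$ there is nothing to prove. For $n=2$, add $2r-|S|$ dummies as coloops and truncate to rank $r$. The new ground set is the union of two disjoint bases. Apply Lemma~\ref{lem:identical} with $v=v_1$ and let agent $2$ choose her bundle. From now on, $n\geq 3$.

The matroid $M$ has no loops, and $t=\lceil |S|/n\rceil$ is at most $r$. Add $nt-|S|$ dummies as coloops, and keep the names $M$ and $S$. Then $|S|=nt$, the matroid is still loopless, and
\begin{equation}\label{eq:star}
\text{every independent set of fewer than $t$ goods spans at most one good outside itself.}\tag{$\ast$}
\end{equation}
These are the only properties of $M$ used below. If $t=1$, give one good to each agent. So let $t\geq 2$.

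We first describe the idea. The bundles grow together in phases, and in each phase every agent picks her favourite unallocated good. Such picking achieves more than EF1: at the end of a phase, an arbitrary unallocated good could be added to a bundle without destroying EF1. Each bundle can use this spare room once. We spend it on goods that are spanned by some other bundle, so that at the start of every phase each agent may pick any remaining good. By~\eqref{eq:star}, each bundle produces at most one such good during the whole process, so there is just enough room. The argument gets stuck only if all bundles span the same good, and then we revise the last two picks of the phase.

Now we make this precise. For $j\in[t-1]$, a {\it state of level $j$} consists of pairwise disjoint independent sets $A_1,\dots,A_n$, each of size $j$ or $j+1$. The bundles of size $j$ are {\it open}, and the others are {\it closed}. The set $P$ of unallocated goods is the {\it pool}. Note that
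\begin{equation}\label{eq:pool}
|P|=n(t-j-1)+\text{the number of open bundles}.
\end{equation}
A bundle {\it blocks} a good $y\in P$ if it has fewer than $t$ goods and spans $y$. A bundle is {\it settled} if it has $t$ goods or spans a good of another bundle. By~\eqref{eq:star}, a bundle blocks at most one good, and a settled bundle blocks none. A settled bundle stays settled when the bundles are permuted or goods are moved from the pool to bundles.

A state is {\it admissible} if it has the following four properties.
\begin{enumerate}[label=(S\arabic*)]\itemsep0em
\item $v_k(A_k)\geq v_k^-(A_\ell)$ for all $k,\ell\in[n]$.\label{s1}
\item $v_k(A_k)\geq v_k^-(A_\ell)+\mu_k(P)$ for all $k,\ell\in[n]$ such that $A_\ell$ is open.\label{s2}
\item There are at least as many open bundles as unsettled bundles.\label{s3}
\item If some bundle is closed and some bundle is unsettled, then some open bundle is settled.\label{s4}
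\end{enumerate}
A state is {\it clean} if no good is blocked. It is {\it jammed} if all bundles are open and all of them block the same good. Our aim is a clean admissible state of level $t-1$.

To {\it close} an open bundle with a good $y\in P$ that it does not block means to move $y$ into it. The result is a state of the same level.

\begin{cl}\label{cl:close}
Closing a bundle preserves \ref{s1} and \ref{s2}.
\end{cl}
\begin{proof}
Suppose that $A_\ell$ is closed with $y$. For every agent $k$, \ref{s2} and~\eqref{eq:minus} give
\[
v_k(A_k)\geq v_k^-(A_\ell)+\mu_k(P)\geq v_k^-(A_\ell)+v_k(y)\geq v_k^-(A_\ell+y).
\]
In all other inequalities, the left-hand side does not decrease and the right-hand side does not increase.
\end{proof}

The first phase lets the agents pick one good each, in any order, each taking her favourite remaining good. This gives a state of level $1$ with no closed bundle, so \ref{s3} and \ref{s4} hold. Since $v_k^-$ vanishes on singletons, \ref{s1} and \ref{s2} hold as well. The state is not jammed. Otherwise two picked goods would be parallel to a third good, contradicting~\eqref{eq:star}.

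For $2\leq j\leq t-1$, phase $j$ starts from a clean admissible state of level $j-1$ and begins with a {\it round}. In a round we apply Lemma~\ref{lem:cycle}, and then the agents, in an envy order, each add their favourite remaining good to their bundle. By~\eqref{eq:pool}, the pool is large enough for this.

\begin{cl}\label{cl:round}
A round turns a clean admissible state of level $j-1$ into an admissible state of level $j$.
\end{cl}
\begin{proof}
Lemma~\ref{lem:cycle} keeps the state clean and admissible, as the family of bundles is unchanged and no agent's own value decreases. Let $A_1,\dots,A_n$ be the bundles after this step. Let $x_k$ be the pick of agent $k$, and let $P$ and $P'$ be the pools before and after the picks. Each $A_k$ has at most $j<t$ goods and blocks nothing, so $A_k+x_k$ is independent. Open bundles stay open and closed bundles stay closed. Hence \ref{s3} and \ref{s4} are preserved.

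Let $A_\ell$ be open. By \ref{s2} and~\eqref{eq:minus}, every agent $k$ has
\begin{equation}\label{eq:open}
v_k(A_k)\geq v_k^-(A_\ell+x)\qquad\text{for every $x\in P$.}
\end{equation}
Take $x=x_\ell$ and add the inequality $v_k(x_k)\geq\mu_k(P')$. This gives \ref{s2}, and hence \ref{s1}, for the bundle $A_\ell+x_\ell$.

Let $A_\ell$ be closed. If $k=\ell$ or $k$ picks before $\ell$, then $v_k(x_k)\geq v_k(x_\ell)$, and so $v_k(A_k+x_k)\geq v_k^-(A_\ell)+v_k(x_\ell)\geq v_k^-(A_\ell+x_\ell)$. If $k$ picks after $\ell$, then $k$ did not envy $\ell$, and so $v_k(A_k+x_k)\geq v_k(A_\ell)\geq v_k^-(A_\ell+x_\ell)$.
\end{proof}

\begin{cl}\label{cl:jam}
If the round of phase $j$ ends in a jammed state, then there is an admissible state of level $j$ that is not jammed.
\end{cl}
\begin{proof}
We keep the notation of the previous proof and number the agents in the order of their picks. All the bundles $A_k$ are open, and there is a good $y\in P'$ spanned by $A_k+x_k$ for every $k$. Since $A_k$ does not span $y$, the set $A_k+y$ is independent and spans $x_k$. Both $A_k+x_k$ and $A_k+y$ have $j<t$ elements, so~\eqref{eq:star} implies that
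\begin{equation}\label{eq:indep}
A_k+x_k+z\ \text{ and }\ A_k+y+z\ \text{ are independent for every $z\in P\setminus\{x_k,y\}$.}
\end{equation}
Agents $1,\dots,n-2$ keep their picks. We revise the picks of $p=n-1$ and $q=n$.

\medskip
\noindent\textbf{Case 1.} $v_p(x_q)\geq\mu_p(P')$ and $v_q(x_p)\geq\mu_q(P')$.

Give $x_q$ to $p$ and $x_p$ to $q$. The new bundles are independent, since the state of level $j-1$ was clean, and all of them are open. Every agent has received a good that she values at least as much as any good of $P'$. Together with~\eqref{eq:open}, this gives \ref{s1} and \ref{s2}, while \ref{s3} and \ref{s4} are trivial. As $n\geq 3$, agent $1$ still holds $A_1+x_1$, which blocks $y$ and no other good. By~\eqref{eq:indep}, the bundle $A_p+x_q$ does not block $y$. Thus the state is not jammed.

\medskip
\noindent\textbf{Case 2.} We can write $\{p,q\}=\{a,b\}$ so that $v_a(x_b)<\mu_a(P')$.

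Let $z$ be the favourite good of $a$ in $P'$. Give $z$ to $a$, and give both $x_a$ and $x_b$ to $b$. The set $A_a+z$ is independent because $A_a$ blocked nothing, and $A_b+x_b+x_a$ is independent by~\eqref{eq:indep}. We get a state of level $j$ with pool $P'-z$, in which only the bundle of $b$ is closed.

Put $x'_a=z$ and $x'_k=x_k$ for $k\neq a$. Every agent $k$ has received $x'_k$, and
\[
v_k(x'_k)\geq\mu_k(P')\qquad\text{and}\qquad v_k(x'_k)\geq v_k(x_b).
\]
Indeed, the second inequality is trivial for $k=b$, is the assumption of this case for $k=a$, and holds for all other agents because they picked before $b$. By~\eqref{eq:open}, the first inequality gives \ref{s1} and \ref{s2} for the open bundles. For the closed bundle, \eqref{eq:open}, the second inequality and~\eqref{eq:minus} give
\[
v_k(A_k)+v_k(x'_k)\geq v_k^-(A_b+x_a)+v_k(x_b)\geq v_k^-(A_b+x_a+x_b).
\]
So \ref{s1} and \ref{s2} hold.

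If $z\neq y$, close the bundle $A_a+z$ with $y$. This is allowed by~\eqref{eq:indep}, and it preserves \ref{s1} and \ref{s2} by Claim~\ref{cl:close}. Whether or not $z=y$, the bundle of $a$ now contains $A_a+y$, so it spans the good $x_a$ held by $b$. Every other bundle spans the good $y$ held by $a$. Hence all bundles are settled, and \ref{s3} and \ref{s4} hold. The state has a closed bundle, so it is not jammed.
\end{proof}

\begin{cl}\label{cl:clean}
An admissible state that is not jammed can be turned into a clean admissible state of the same level by closing bundles.
\end{cl}
\begin{proof}
Suppose that a good $y$ is blocked, and let $J\neq\emptyset$ be the family of bundles that block it. These bundles are unsettled. We close a bundle with $y$, chosen as follows.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If there is an open unsettled bundle outside $J$, choose such a bundle.\label{it:a}
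\item Otherwise, choose an open settled bundle.\label{it:b}
\end{enumerate}
The choice in \ref{it:b} is possible. If some bundle is closed, this follows from \ref{s4}. If none is, then some bundle lies outside $J$, as the state is not jammed; that bundle is open, and it is settled because \ref{it:a} does not apply. In both cases the chosen bundle does not block $y$.

By Claim~\ref{cl:close}, \ref{s1} and \ref{s2} are preserved. The number of open bundles drops by one, and all members of $J$ become settled, so \ref{s3} is preserved. To check \ref{s4}, suppose first that \ref{it:a} was used. If there was a closed bundle before the step, then there was an open settled bundle, and it is untouched. If there was none, then the members of $J$ are open and have become settled. Suppose next that \ref{it:b} was used. Then all open unsettled bundles were in $J$, so all open bundles are settled after the step. If an unsettled bundle remains, then by \ref{s3} an open bundle remains too. Thus \ref{s4} holds in either case.

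The new state is admissible, and it is not jammed as it has a closed bundle. Hence the step can be repeated, and after at most $n$ steps no good is blocked.
\end{proof}

Claim~\ref{cl:clean}, applied after the first phase, gives a clean admissible state of level $1$. Claims~\ref{cl:round}, \ref{cl:jam} and~\ref{cl:clean} lead from such a state of level $j-1$ to one of level $j$. We therefore reach a clean admissible state of level $t-1$. By~\eqref{eq:pool}, its pool has as many goods as there are open bundles. No good is blocked, so we may close each open bundle with a different good of the pool. All goods are now allocated, every bundle is independent, and \ref{s1} holds by Claim~\ref{cl:close}. Deleting the dummies gives a feasible EF1 allocation.

There are $t-1$ phases, each consisting of one round, at most one revision, and at most $n$ closing steps. The procedure thus runs in polynomial time.
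\end{proof}

\section{Proof of Theorem~\ref{thm:paving}}
\label{sec:paving}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $t=\lceil |S|/n\rceil$, so $t\leq r_i$ for every $i$. Add $nt-|S|$ dummies as coloops to each $M_i$. In each matroid, every set of fewer than $t$ goods is independent, and every set of $t-1$ goods spans at most $h$ goods outside itself. The case $t=1$ is trivial, so let $t\geq 2$.

All but the last two goods of each bundle are chosen by ordinary picking. The obstacle at the end is a good that almost no bundle can accept. There are few such goods, and we keep a small group of agents in reserve to receive them.

Run $t-2$ rounds in each of which the agents $1,\dots,n$, in turn, pick their favourite remaining good. Let $g_i^s$ be the pick of agent $i$ in round $s$, and let $I_i=\{g_i^1,\dots,g_i^{t-2}\}$. Let $R$ be the set of the $2n$ remaining goods. For $x\in R$, define
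\[
F_i(x)=\{y\in R-x : I_i+x+y\text{ is dependent in }M_i\}.
\]
Then $|F_i(x)|\leq h$, and $y\in F_i(x)$ if and only if $x\in F_i(y)$.

\begin{cl}\label{cl:pairs}
It suffices to partition $R$ into pairs $\{x_i,y_i\}$, $i\in[n]$, such that $y_i\notin F_i(x_i)$ for every $i$, and
\begin{equation}\label{eq:pairs}
v_k(x_k)\geq\min\{v_k(x_\ell),v_k(y_\ell)\}\qquad\text{for all $k\neq\ell$.}
\end{equation}
\end{cl}
\begin{proof}
The bundle $A_i=I_i+x_i+y_i$ is independent in $M_i$. Fix $k\neq\ell$, and write $\{x_\ell,y_\ell\}=\{w,w'\}$ with $v_k(x_k)\geq v_k(w)$. If $t=2$, then $v_k(A_k)\geq v_k(A_\ell-w')$. If $t\geq 3$, then $v_k(g_k^s)\geq v_k(g_\ell^{s+1})$ for $s\in[t-3]$, and $v_k(g_k^{t-2})\geq v_k(w')$. Summing these inequalities gives $v_k(A_k)\geq v_k(A_\ell-g_\ell^1)$.
\end{proof}

Let $T$ consist of the last $2h$ agents, and call the other $n_0=n-2h$ agents {\it ordinary}. First, each ordinary agent $i$ in turn picks her favourite remaining good $x_i^0\in R$. Let $D$ be the set of goods that belong to $F_i(x_i^0)$ for more than $n_0/2$ ordinary agents $i$. Double counting gives $|D|<2h$. For $k\in T$, put
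\[
Z_k=\Big(\bigcup_{y\in D}F_k(y)\Big)\setminus D,\qquad\text{and let}\qquad Z=\bigcup_{k\in T}Z_k .
\]
Then $|Z|\leq 4h^3$.

Next, each agent $k\in T$ in turn takes her favourite good of $R\setminus Z_k$ among those not yet taken by an agent of $T$. Such a good exists since $2n>4h^3+2h$. It may be held by an ordinary agent, who then replaces it by her favourite among the goods of $R$ held by nobody. At the end, each agent $i$ holds one good $x_i\in R$. Let $L$ be the set of the other $n$ goods of $R$. A good that is held once remains held by someone, so the goods of $L$ were available for every choice made by an ordinary agent. We record three consequences.
\begin{enumerate}[label=(P\arabic*)]\itemsep0em
\item If $k$ is ordinary, then $v_k(x_k)\geq v_k(y)$ for every $y\in L$.\label{p1}
\item If $k\in T$, then $x_k\notin Z_k$, and $v_k(x_k)\geq v_k(e)$ for every $e\notin Z_k$ that lies in $L$ or is held by an ordinary agent.\label{p2}
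\item We have $x_i=x_i^0$ for all but at most $2h$ ordinary agents $i$.\label{p3}
\end{enumerate}

\begin{cl}\label{cl:match}
There is a bijection $i\mapsto y_i$ from $[n]$ to $L$ such that, for every $i\in[n]$,
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $y_i\notin F_i(x_i)$, and\label{m1}
\item if $y_i\in Z$, then $i$ is ordinary and $x_i\notin Z$.\label{m2}
\end{enumerate}
\end{cl}
\begin{proof}
At least $2h-|D\setminus L|\geq|D\cap L|$ agents $k\in T$ have $x_k\notin D$. Assign the goods of $D\cap L$ to distinct such agents. For them, \ref{m1} holds because $x_k\notin D\cup Z_k$, and \ref{m2} holds because $D\cap Z=\emptyset$.

The remaining agents include all ordinary ones, and their number $n'$ equals $|L\setminus D|$. Join a remaining agent $i$ to a good $y\in L\setminus D$ if the choice $y_i=y$ satisfies \ref{m1} and \ref{m2}. Each agent is non-adjacent to at most $c=h+4h^3$ goods. A good $y\notin D$ lies outside $F_i(x_i^0)$ for at least $n_0/2$ ordinary agents $i$. By \ref{p3}, at most $2h$ of them have $x_i\neq x_i^0$, and at most $|Z|$ of them have $x_i\in Z$. So the degree of $y$ is at least $n_0/2-2h-4h^3$. This is at least $c$, because $n\geq 24h^3\geq 16h^3+8h$.

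If this bipartite graph had no perfect matching, then by Hall's theorem there would be a nonempty set $J$ of agents and a nonempty set $Y$ of goods with no edges between them and $|J|+|Y|>n'$. The two degree bounds give $|Y|\leq c$ and $|J|\leq n'-c$, a contradiction.
\end{proof}

It remains to verify~\eqref{eq:pairs} for these pairs. If $k$ is ordinary, then $v_k(x_k)\geq v_k(y_\ell)$ by \ref{p1}. If $k\in T$ and $y_\ell\notin Z$, the same inequality holds by \ref{p2}. Finally, if $k\in T$ and $y_\ell\in Z$, then $\ell$ is ordinary and $x_\ell\notin Z$ by Claim~\ref{cl:match}, so $v_k(x_k)\geq v_k(x_\ell)$ by \ref{p2}. Claim~\ref{cl:pairs} now gives the required allocation, after the dummies are deleted. The construction compares single goods only and computes one bipartite matching.
\end{proof}

\section{Further remarks and open problems}
\label{sec:open}

\subsection{Partition matroids and split matroids}

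The known results for arbitrarily many agents with different valuations are obtained by finding a partition matroid that splits into $n$ independent sets and whose independent sets are all independent in $M$. Theorem~\ref{thm:main} cannot be proved in that way.

\begin{ex}\label{ex:sts}
Let $n\geq 3$ be odd, and let $M$ be the sparse paving matroid of rank three whose dependent triples are the blocks of a Steiner triple system on $3n$ points. It satisfies~\eqref{eq:star} with $t=3$, so the proof of Theorem~\ref{thm:main} applies.

Suppose that a partition matroid as above exists. By subdividing its classes, we may assume that each class has capacity one and at most $n$ elements. Each of the $n(3n-1)/2$ blocks must contain two points of the same class, and different blocks contain different pairs. But there are at most $3n(n-1)/2$ such pairs, a contradiction.
\end{ex}

On the other hand, our theorem combines with the method of Biswas and Barman~\cite{BB18}.

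\begin{cor}\label{cor:sum}
Conjecture~\ref{conj:ef1} holds for the direct sum of a copaving matroid and a partition matroid.
\end{cor}
\begin{proof}
Allocate the copaving summand by Theorem~\ref{thm:main}. A class of capacity $c$ in the partition matroid has at most $nc$ goods. Split it into $c$ groups, and fill each group up to size $n$ with dummies. For each group in turn, apply Lemma~\ref{lem:cycle} and let the agents, in an envy order, each pick their favourite remaining good of the group. The last paragraph of the proof of Claim~\ref{cl:round} shows that EF1 is preserved.
\end{proof}

Paving and copaving matroids are both contained in the class of split matroids of Joswig and Schr\"oter~\cite{JS17}, and this class seems a natural next case of Conjecture~\ref{conj:ef1}. Our argument does not reach it. If hyperplanes may have nullity $h$, then a bundle can block $h$ goods, while it still has room for only one extra good. Even the direct sum of two sparse paving matroids is not covered, because the spare room in \ref{s2} need not be available once the first summand has been allocated.

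\subsection{Different matroids for different agents}

Some lower bound on $n$ is needed in Theorem~\ref{thm:paving}, already for $h=1$.

\begin{ex}
Let two agents value the goods $a,b$ at $1$ and the goods $c,d$ at $0$. Let $M_1$ and $M_2$ have rank two, with parallel classes $\{a,c\},\{b,d\}$ and $\{a,d\},\{b,c\}$, respectively. Every allocation that respects both matroids gives $a$ and $b$ to the same agent, so it is not EF1.
\end{ex}

We have no reason to believe that the bound $24h^3$ has the right order of magnitude, and it would be interesting to determine the true threshold. When all agents share the same matroid, Conjecture~\ref{conj:ef1} predicts that no bound is needed at all.

\end{document}
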